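# Every bridgeless cubic graph has exponentially many circuit double covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bridgeless cubic graph on $n$ vertices has at least $2^{(n-2)/64}$ circuit double covers. Exponential bounds were previously known for 3-edge-colourable graphs and for 3-edge-connected graphs of girth at least 16. We also prove the bound $2^{n/2-1}$ conjectured by Hušek and Šámal for every bridgeless cubic graph of girth at least 16.

## 1. Introduction

Graphs are finite and may have parallel edges. Cubic graphs are assumed connected, and $n$ denotes the number of vertices of $G$. A *circuit* is a connected 2-regular subgraph. A *circuit double cover*, or simply a *cover*, is a multiset of circuits that contains every edge exactly twice. Let $\nu(G)$ be the number of covers of $G$.

Hušek and Šámal [HS1] conjectured that $\nu(G)\ge 2^{n/2-1}$ for every bridgeless cubic graph, and showed that this would be tight. The best previous results for bridgeless cubic graphs are the following.

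* The main theorem of [HS1] gives $\nu(G)\ge(5/2)^{n/4-1/2}$ for planar graphs. The same paper gives $2^{\Omega(\sqrt n)}$ covers for graphs embedded in a fixed surface with representativity at least 4.
* In 2026, OpenAI [O] proved the cycle double cover conjecture, that is, $\nu(G)\geq1$. See also the expositions [Ge, Ou].
* Hušek and Šámal [HS2] then proved their conjecture for 3-edge-colourable graphs, which include the planar ones by the Four Colour Theorem. For 3-edge-connected graphs of girth $g$ they proved $\nu(G)=\Omega(2^{n/2}\,216^{-n/g})$, which is exponential when $g\ge16$.

To our knowledge, no exponential bound was known for all bridgeless cubic graphs. We prove one, with no assumption on embeddings, colourability or girth.

**Theorem 1.** Every bridgeless cubic graph $G$ satisfies $\nu(G)\ge 2^{(n-2)/64}$.

**Theorem 2.** Every bridgeless cubic graph $G$ of girth at least $g$ satisfies

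(a) $\nu(G)\ge 2^{(1/2-3/g)n+2}$;

(b) $\nu(G)\ge 18^{n/4}\,307^{-n/g}$.

In particular, $\nu(G)>2^{n/14}$ when $g\ge7$, and the Hušek–Šámal conjecture holds when $g\ge16$.

At girth 16, this raises the bound from about $2^{0.015n}$ to more than $2^{0.526n}$. We do not prove the conjectured bound $2^{n/2-1}$ for all graphs.

A cover $\mathcal C$ of a cubic graph is the set of face boundaries of an embedding in a surface of Euler genus
$$\gamma(\mathcal C)=n/2+2-|\mathcal C|.$$
Our main tool is the following inequality.

**Theorem 3.** For every bridgeless cubic graph,
$$\sum_{\mathcal C}2^{-\gamma(\mathcal C)}\ge1,$$
where the sum is over all covers.

So either there are many covers, or some cover has small genus. We reduce Theorem 1 to graphs of girth at least 6. In such a graph, a cover of small genus consists mostly of hexagons, and it can be changed independently at many of them.

We use several existing ideas: the lifting of flows to covers from [O], the decomposition in Seymour's proof of the 6-flow theorem [S], and the flower construction and reductions of [HS1]. Our step-by-step choice of flows is in the spirit of the flow counts in [DLMS]. Theorem 2(b) follows the counting scheme of [HS2], with a larger supply of flows. None of our proofs uses a computer or the Four Colour Theorem.

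## 2. Preliminaries

We call the members of a cover $\mathcal C$ its *faces*. At a vertex of degree 3, each of the three pairs of edges lies in exactly one face. Hence, in a cubic graph, the faces are distinct, and two faces with a common vertex have a common edge. The face lengths $|F|$ sum to $3n$.

Gluing a disc to each face gives a closed surface of Euler genus $\gamma(\mathcal C)$. The *dual graph* is the simple graph on $\mathcal C$ in which two faces are adjacent if they share an edge. It embeds in the same surface. We write $N(D)$ for the set of neighbours of a face $D$, and $N[D]=N(D)\cup\{D\}$.

An edge cut is *trivial* if one of its sides is a single vertex.

**Lemma 4** ([HS1]). Let $G$ be a bridgeless cubic graph.

(a) Suppose that $G$ has a 2-edge-cut. Contracting either side and suppressing the resulting vertex gives bridgeless cubic graphs $G_1,G_2$ of orders $n_1+n_2=n$. Each pair of covers $\mathcal C_1,\mathcal C_2$ of these graphs can be spliced across the cut in two ways, and every cover of $G$ arises exactly once. Thus $\nu(G)=2\nu(G_1)\nu(G_2)$.

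(b) Suppose that $G$ is 3-edge-connected and has a nontrivial 3-edge-cut. Contracting either side gives smaller bridgeless cubic graphs $G_1,G_2$ with $n_1+n_2=n+2$ and $\nu(G)=\nu(G_1)\nu(G_2)$.

An $\mathbb F_2^d$-*flow* assigns vectors in $\mathbb F_2^d$ to the edges so that the sum at each vertex is zero, loops being counted twice. Say that a cover $\mathcal C$ *carries* an $\mathbb F_2^3$-flow $f$ if there is a labelling $p:\mathcal C\to\mathbb F_2^3$ with
$$f=\sum_{F\in\mathcal C}p(F)\mathbf 1_F .$$
The next lemma and its proof are from [O]. We include the proof for completeness.

**Lemma 5.** Every nowhere-zero $\mathbb F_2^3$-flow $f$ on a bridgeless cubic graph is carried by some cover.

*Proof.* For an edge $e$ at a vertex $v$, let $w_{v,e}$ be the value of $f$ on one of the other two edges at $v$. We seek vectors $t_v\in\mathbb F_2^3$ such that
$$t_u+w_{u,e}\equiv t_v+w_{v,e}\pmod{\langle f(e)\rangle}\qquad\text{for all }e=uv. \tag{1}$$
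By linear duality, it suffices to prove the following. If linear functionals $\eta_e$ satisfy $\eta_e(f(e))=0$ for all $e$ and $\sum_{e\ni v}\eta_e=0$ for all $v$, then
$$\sum_v\sum_{e\ni v}\eta_e(w_{v,e})=0. \tag{2}$$

Let $e_1,e_2,e_3$ be the edges at $v$. The matrix $(\eta_{e_i}(f(e_j)))$ has zero diagonal and zero row and column sums. So its off-diagonal entries have a common value $\lambda$, and $v$ contributes $\lambda$ to (2). If $\lambda=1$, all three functionals are nonzero. If $\lambda=0$, they all vanish on the plane spanned by the $f(e_j)$. They then lie in a one-dimensional space and sum to zero, so an even number of them are nonzero. In both cases $\lambda$ is the parity of the number of edges $e$ at $v$ with $\eta_e\ne0$. Summing over $v$ proves (2).

Given a solution of (1), assign to $e=uv$ the pair $t_v+w_{v,e}+\{0,f(e)\}$, which does not depend on the choice of end. The three pairs at $v$ are the 2-subsets of $\{t_v+f(e_i):i=1,2,3\}$. Hence, for each $x\in\mathbb F_2^3$, the edges whose pair contains $x$ form disjoint circuits. Give these circuits the label $x$. Together they form a cover carrying $f$. ∎

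## 3. Proof of Theorems 3 and 2(a)

We prove Theorem 3 by induction on $n$. Splicing across a 2-edge-cut merges four faces into two, so the spliced cover has Euler genus $\gamma(\mathcal C_1)+\gamma(\mathcal C_2)$. By Lemma 4(a), we may therefore assume that $G$ is 3-edge-connected.

**Seymour's decomposition.** There is a partition $V_1,\dots,V_t$ of $V(G)$ such that:

* each $V_i$ is a single vertex or the vertex set of a circuit $C_i$;
* for each $i\ge2$, two distinct edges $a_i,b_i$ join $V_i$ to $V_1\cup\dots\cup V_{i-1}$.

To construct it, start with any single vertex. Suppose that the union $X$ of the parts chosen so far is not $V(G)$. Delete all bridges of $G-X$, and choose a resulting component $B$ that is incident with at most one of those bridges. By 3-edge-connectivity, at least two edges join $B$ to $X$. If $B$ is a single vertex, take it as the next part. Otherwise $B$ is 2-edge-connected and has maximum degree at most 3. It then has a circuit through the ends of two such edges, and we take the vertex set of this circuit.

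**A random flow.** Choose an edge $c_i$ of each circuit $C_i$. The paths $C_i-c_i$ and the edges $a_i$ form a spanning tree $T$. Any assignment of values in $\mathbb F_2^2$ to the $n/2+1$ edges outside $T$ extends uniquely to a flow $\varphi$.

Call an edge *ordinary* if it lies in no $C_i$ and is none of the $a_i,b_i$. Choose the values outside $T$ one at a time, each uniformly from its allowed set, in the following order.

1. Give each ordinary edge a nonzero value.
2. For $i=t,t-1,\dots,2$, let $\sigma_i$ be the sum of $\varphi$ over the edges leaving $V_i$ other than $a_i,b_i$. These edges are ordinary, or of the form $a_j,b_j$ with $j>i$, so their values are already determined. Choose $\varphi(b_i)\notin\{0,\sigma_i\}$. This determines $\varphi(a_i)=\varphi(b_i)+\sigma_i\ne0$.
3. Give each $c_i$ any value.

Every step has at least two allowed values, and $\varphi$ is nonzero outside $C=\bigcup C_i$. Thus $f=(\varphi,\mathbf 1_C)$ is always a nowhere-zero $\mathbb F_2^3$-flow.

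**The probability that a fixed cover carries $f$.** Identify the binary cycle space of $G$ with $\mathbb F_2^{n/2+1}$, using as coordinates the edges outside $T$ in the order above. Fix a cover $\mathcal C$, and let $K$ be the span of its faces. The faces sum to zero, so
$$\operatorname{codim}K\ge (n/2+1)-(|\mathcal C|-1)=\gamma(\mathcal C).$$
Choose a basis of the linear equations defining $K$ whose last nonzero coefficients are in distinct positions. This gives at least $\gamma(\mathcal C)$ coordinates each of which is, on $K$, a linear function of the earlier coordinates.

If $\mathcal C$ carries $f$, then both components of $\varphi$ belong to $K$. At each of these coordinates, $\varphi$ must then take one value prescribed by the earlier choices. Conditionally on those choices, this has probability at most $1/2$. Hence
$$\Pr(\mathcal C\text{ carries }f)\le2^{-\gamma(\mathcal C)}.$$
By Lemma 5, some cover always carries $f$. The union bound proves Theorem 3. ∎

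If the girth is at least $g$, every cover has at most $3n/g$ faces, so $\gamma(\mathcal C)\ge n/2+2-3n/g$. Theorem 2(a) follows. ∎

## 4. Graphs of girth at least six

In this section $G$ is a simple cubic graph with a fixed cover $\mathcal C$. The *legs* of an induced circuit are the edges with exactly one end on it.

The two faces through an edge $uv$ pair the other two edges at $u$ with the other two edges at $v$. Say that $uv$ is *switched* in another cover if that cover gives the opposite pairing.

Call a face $D$ *flexible* if it is an induced circuit and $N(D)$ induces a 3-colourable subgraph of the dual. For each flexible $D$, fix such a colouring. Let $A_j$ be the union of the faces of colour $j$, for $j=1,2,3$. Each $A_j$ is a possibly empty union of disjoint circuits. The *move at $D$* replaces the faces in $N[D]$ by the circuits of the three even subgraphs
$$A_1\triangle D,\qquad A_2\triangle D,\qquad A_3\triangle D .$$
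Each edge of $D$ lies in exactly one $A_j$, and hence in exactly two of the new subgraphs. Every other edge is covered as often as before. So the result is a cover. This is a form of the flower construction of [HS1].

Two faces $D,D'$ *conflict* if $N[D]\cap N[D']\ne\emptyset$. In particular, each face conflicts with itself. A set of faces is *sparse* if no two distinct members conflict. For a sparse set $I$ of flexible faces, the moves replace disjoint sets of faces, so they can be made simultaneously. Call the resulting cover $\mathcal C_I$.

**Lemma 6.** In $\mathcal C_I$, every leg of a member of $I$ is switched, and every switched edge has an end on a member of $I$.

*Proof.* Let $vu$ be a leg of $D\in I$, and let $e,e'$ be the edges of $D$ at $v$. The face through $e$ and $vu$ lies in some $A_j$. Passing to $A_j\triangle D$ replaces $e$ by $e'$ and changes nothing at $u$. So $vu$ is switched.

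If an edge has no end on a member of $I$, then neither it nor any adjacent edge belongs to a member of $I$. Its pairing is therefore unchanged. ∎

**Proposition 7.** If a cubic graph $G$ of girth at least 6 has a cover $\mathcal C$ of Euler genus $\gamma$, then
$$6\log_2\nu(G)\ge n/2+14-26\gamma.$$

*Proof.* Let $\mathcal H$ be the set of faces of length 6. By the girth assumption, each of them is induced, and no vertex outside it has two neighbours on it. Also $n\ge14$, since the vertices within distance two of the ends of an edge are distinct.

*Step 1: different sparse sets $I\subseteq\mathcal H$ of flexible faces give different covers.*

We show that $I$ is exactly the set of members of $\mathcal H$ all of whose legs are switched in $\mathcal C_I$. Members of $I$ have this property by Lemma 6. Suppose that $D'\in\mathcal H\setminus I$ has it too.

Each leg of $D'$ has an end on some $D\in I$, and both faces through that leg then belong to $N[D]$. Consecutive legs of $D'$ lie on a common face. Since $I$ is sparse, the same $D$ serves for all six legs.

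If $D$ and $D'$ are disjoint, they have the same six legs. Then $n=12$, a contradiction. Otherwise $D'$ has an edge $vu$ with $v\in V(D)$ and $u\notin V(D)$. The leg of $D'$ at $u$ gives $u$ a second neighbour on $D$, again a contradiction.

*Step 2: counting conflicts.*

Put $w(P)=\max\{|P|-7,0\}$. We claim that the number of members of $\mathcal H$ conflicting with a given $D\in\mathcal H$ is at most
$$19+\sum_{P\in N(D)}w(P). \tag{3}$$

The faces conflicting with $D$ are those within distance two of $D$ in the dual. First list $D$, its at most six neighbours, and the third face at the outer end of each of its six legs. This gives at most 13 faces.

Now let $P\in N(D)$. It contains five consecutive edges whose middle edge lies on $D$. The faces across these five edges are already listed, so $P$ has at most $|P|-5$ further neighbours. The number of faces conflicting with $D$ is therefore at most
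$$13+\sum_{P\in N(D)}(|P|-5)\le19+\sum_{P\in N(D)}(|P|-6).$$
Subtracting the members of $N(D)$ that are not in $\mathcal H$ gives (3).

*Step 3: a potential.*

For $\mathcal A\subseteq\mathcal H$, put $N[\mathcal A]=\bigcup_{D\in\mathcal A}N[D]$ and
$$\Phi(\mathcal A)=|\mathcal A|-\sum_{P\in N[\mathcal A]}w(P).$$
For $D\in\mathcal A$, let $\mathcal A_D$ be the set of members of $\mathcal A$ that do not conflict with $D$. Then $N[\mathcal A_D]\subseteq N[\mathcal A]\setminus N[D]$. With (3), this gives
$$\Phi(\mathcal A_D)\ge\Phi(\mathcal A)-19,\qquad \Phi(\mathcal A\setminus\{D\})\ge\Phi(\mathcal A)-1. \tag{4}$$
Moreover,
$$\Phi(\mathcal H)\ge|\mathcal C|-\sum_{P\in\mathcal C}(|P|-6)=7|\mathcal C|-3n=n/2+14-7\gamma. \tag{5}$$

Let $s(\mathcal A)$ be the number of sparse subsets of $\mathcal A$. We claim that
$$s(\mathcal A)\ge2^{\Phi(\mathcal A)/6}. \tag{6}$$
This holds for $\mathcal A=\emptyset$. Otherwise choose $D\in\mathcal A$. By induction and (4),
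$$s(\mathcal A)=s(\mathcal A\setminus\{D\})+s(\mathcal A_D)\ge2^{\Phi(\mathcal A)/6}\bigl(2^{-1/6}+2^{-19/6}\bigr).$$
The last factor equals $\frac98\cdot2^{-1/6}$, which exceeds 1 because $(9/8)^6>2$. This proves (6).

*Step 4: removing the faces that are not flexible.*

Start with $\mathcal A=\mathcal H$. While $\mathcal A$ contains a face $D$ that is not flexible, replace $\mathcal A$ by $\mathcal A_D$.

The sets $N[D]$ for the chosen faces are pairwise disjoint. Each induces a nonplanar subgraph of the dual, since otherwise $N(D)$ would induce an outerplanar, and hence 3-colourable, graph. Euler genus is additive over components (see [MT, Section 4.4]). So a graph embedded in a surface of Euler genus $\gamma$ has at most $\gamma$ pairwise vertex-disjoint nonplanar subgraphs, and the process stops after at most $\gamma$ steps.

The final set $\mathcal A$ consists of flexible faces. By (4) and (5), it satisfies $\Phi(\mathcal A)\ge n/2+14-26\gamma$. Step 1 gives $\nu(G)\ge s(\mathcal A)$, and (6) completes the proof. ∎

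**Corollary 8.** Every bridgeless cubic graph of girth at least 6 satisfies $\nu(G)\ge2^{n/64}$.

*Proof.* By Theorem 3, some cover has Euler genus $\gamma\le\log_2\nu(G)$. Applying Proposition 7 to it gives $32\log_2\nu(G)\ge n/2+14$. ∎

## 5. Short circuits and the proof of Theorem 1

Hušek and Šámal [HS1] reduced circuits of length 4 and 5 using computer-generated linear programs. We need only a weaker constant, which can be obtained by hand.

**Lemma 9.** Let $D$ be an induced circuit of length $\ell\in\{4,5\}$ in a simple cubic graph $G$. For $e\in E(D)$, let $G_e$ be obtained from $G$ by deleting the two edges of $D$ adjacent to $e$. Then
$$\nu(G)\ge\tfrac54\min_e\nu(G_e).$$

*Proof.* Take a cover of $G$ or of some $G_e$. Delete the edges of $D$ from all its members, and discard isolated vertices. What remains is the *exterior* of the cover. It consists of circuits disjoint from $D$, together with $\ell$ paths, called *arcs*, that meet $D$ exactly in their two ends.

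Two arcs end at each vertex of $D$. They share the leg there and separate at its outer end. So they are distinct and cannot lie in the same circuit. Regard the arcs as the edges of a loopless 2-regular multigraph $\Omega$ on $V(D)$.

Fix an exterior. Let $N$ and $N_e$ be the numbers of covers of $G$ and $G_e$ with this exterior. We call these covers *completions*. Summing over exteriors, it suffices to prove
$$N\ge2N_e\ \text{ for all }e\quad(\ell=4),\qquad\qquad 4N\ge\sum_eN_e\quad(\ell=5).$$

*Standard completions in $G$.* Orient $D$ and each circuit of $\Omega$. Close each arc, directed from $p$ to $q$, by the directed $p$–$q$ path of $D$. For a circuit of $\Omega$ of length $j$, these paths cover every edge of $D$ the same number $h$ of times, where $1\le h\le j-1$. Reversing that circuit changes $h$ to $j-h$.

If the values of $h$ sum to 2, we obtain a completion. If they sum to 1, which requires $\Omega=D$, we obtain one by adding $D$ as a face. Different orientations give different completions. In all these *standard* completions, different arcs lie in different circuits.

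*Completions in $G_e$.* Let $e=pq$. A completion matches the two arcs at $p$ with the two arcs at $q$, joining them through $e$. This matching determines the completion. Indeed, after the joining, $\ell-2\le3$ paths remain to be closed. Any two of them share a leg, so each is closed separately, by the unique available path in the rest of $D$. Thus $N_e\le2$.

There are two further restrictions. An arc joining $p$ to $q$ must be matched with itself, and the two arcs of a path $pzq$ in $\Omega$ cannot be matched together. Hence $N_e\le1$ if $p,q$ lie on the same circuit of $\Omega$, and $N_e=0$ if that circuit is a triangle.

When $\Omega$ is connected, call an arc *free* if its two neighbouring arcs in $\Omega$ are vertex-disjoint in $G$. Reading off the forced matching gives:

$(*)$ If $\Omega$ is connected and $N_{pq}=1$, then every arc on a shortest $p$–$q$ path in $\Omega$ is free.

We now consider the four possible shapes of $\Omega$.

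*Two digons.* There are four standard completions, and $N_e\le2$.

*A 4-circuit.* Here $N_e\le1$. If $\Omega\ne D$, both orientations have $h=2$, so $N\ge2$. If $\Omega=D$ and $N_e=1$, then two opposite arcs are disjoint by $(*)$. So $D$ is flexible in the standard completion. The move at $D$ preserves the exterior, and by Lemma 6 it gives a second completion.

*A digon and a triangle.* There are two standard completions. Some two vertices of the triangle are adjacent on $D$, so some $N_e$ is zero. Hence $\sum_eN_e\le8\le4N$.

*A 5-circuit.* Some orientation has $h\le2$, so $N\ge1$. Since every $N_e\le1$, we may assume that all five are equal to 1, and we must find a second completion. The five paths given by $(*)$ form a connected spanning subgraph of $\Omega$, so at most one arc is not free.

If $\Omega=D$, then all arcs are free by $(*)$. So $D$ is flexible in the standard completion, and the move at $D$ gives a second one.

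Otherwise at least two edges of $D$ are chords of $\Omega$. In a 5-circuit $z_1z_2z_3z_4z_5$, call $z_2z_3$ the arc opposite the chord $z_1z_4$. Different chords have different opposite arcs. So we can label $\Omega=z_1z_2z_3z_4z_5$ such that $z_1z_4\in E(D)$ and the arc $z_2z_3$ is free. Let $R$ be the $z_2$–$z_3$ path in $D-\{z_1,z_4\}$. Complete the exterior as follows.

* Form one circuit from the disjoint arcs $z_1z_2$ and $z_3z_4$, the path $R$, and the edge $z_1z_4$.
* Close the arc $z_2z_3$ by the path of $D$ complementary to $R$.
* Close the arcs $z_4z_5$ and $z_5z_1$ separately, along the path $D-z_1z_4$.

Every edge of $D$ is covered twice, and this completion is not standard. So $N\geq2$. ∎

**Proof of Theorem 1.** We use induction on $n$. The graph with three parallel edges has one cover, and $K_4$ has two.

If Lemma 4(a) applies, then $\nu(G)\ge2\cdot2^{(n-4)/64}$. If Lemma 4(b) applies, then
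$$\nu(G)\ge2^{(n_1-2)/64}\,2^{(n_2-2)/64}=2^{(n-2)/64}.$$
So we may assume that $n\ge6$, that $G$ is 3-edge-connected, and that all its 3-edge-cuts are trivial. Then $G$ is simple and has no triangle. If its girth is at least 6, Corollary 8 applies.

Otherwise let $D$ be a shortest circuit. It is induced and has length 4 or 5. Each $G_e$ is connected and bridgeless. Indeed, a cut of $G_e$ with at most one edge would give a 3-edge-cut of $G$ containing both deleted edges. These edges are not adjacent, so that cut would be nontrivial.

Suppressing the four vertices of degree 2 in $G_e$ gives a bridgeless cubic graph on $n-4$ vertices with the same number of covers. By Lemma 9 and induction,
$$\nu(G)\ge\tfrac54\cdot2^{(n-6)/64}\ge2^{(n-2)/64}.\qquad∎$$

## 6. Proof of Theorem 2(b)

We need the following standard Reed–Muller bound: a polynomial of degree at most $d$ that does not vanish everywhere on $\mathbb F_4^s$ is nonzero at no fewer than $4^{s-d/3}$ points.

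To see this, reduce the degree in each variable to at most 3 and use induction on $s$. If the degree in the last variable is $j$, its leading coefficient has degree at most $d-j$. Each point where that coefficient is nonzero extends to at least $4-j\ge4^{1-j/3}$ points where the polynomial is nonzero.

Put $\kappa=4^{1/3}/9$, and note that $4\kappa<1$.

**Lemma 10.** Let $X$ be a connected graph, loops allowed, with $r$ vertices, $m$ edges and no edge cut of size 1 or 3. Then $X$ has at least $3^m\kappa^{r-1}$ nowhere-zero $\mathbb F_2^2$-flows.

*Proof.* We use induction on $r$. The case $r=1$ is clear.

Suppose that $X$ has a 2-edge-cut. Every flow takes equal values on its two edges. Contracting one of them therefore preserves the number of nowhere-zero flows, and it also preserves the hypothesis. We get at least $3^{m-1}\kappa^{r-2}\ge3^m\kappa^{r-1}$ flows.

Otherwise $X$ is 4-edge-connected, so it has two edge-disjoint spanning trees $T_1,T_2$ [NW, T]. Assign nonzero values to the remaining edges, in any of $3^{m-2(r-1)}$ ways. Each assignment extends to a nowhere-zero flow by Jaeger's argument [J]: set the first coordinate to 1 on $T_1$ and solve for it on $T_2$, then set the second coordinate to 1 on $T_2$ and solve for it on $T_1$.

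Identify $\mathbb F_2^2$ with $\mathbb F_4$. The flows extending a given assignment are parametrised by their $r-1$ values on $T_1$, and the values on $T_2$ are affine functions of these. The product of all values on $T_1\cup T_2$ is a polynomial of degree at most $2(r-1)$ that does not vanish everywhere. So each assignment has at least $4^{(r-1)/3}$ nowhere-zero extensions, which proves the lemma. ∎

Now let $G$ be a bridgeless cubic graph of girth at least $g$.

**A suitable 2-factor.** By Edmonds' perfect matching polytope theorem [E], the constant vector $1/3$ is a convex combination of perfect matchings of $G$. Every perfect matching meets every 3-edge-cut in an odd number of edges, and the average in this combination is 1. So any matching $M$ in the combination meets every 3-edge-cut exactly once.

Let $C$ be the complementary 2-factor. It has $r\le n/g$ circuits. Contracting them gives a graph $X$ with $r$ vertices and $n/2$ edges, to which Lemma 10 applies.

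**Counting flows.** Each nowhere-zero $\mathbb F_2^2$-flow on $X$ extends to exactly $4^r$ flows $\varphi$ on $G$, which differ by constants on the circuits of $C$. The zero set $Z_\varphi$ lies in $C$, and its average size over these extensions is $n/4$.

At least $2^{n/2+1-|Z_\varphi|}$ binary flows $\psi$ vanish on $Z_\varphi$. For each of them, $(\varphi,\mathbf 1_C+\psi)$ is a nowhere-zero $\mathbb F_2^3$-flow. By convexity, the number of nowhere-zero $\mathbb F_2^3$-flows on $G$ is at least
$$3^{n/2}\kappa^{r-1}\cdot4^r\cdot2^{n/4+1}\ \ge\ 18^{n/4}(4\kappa)^{n/g}. \tag{7}$$

**Counting covers.** We bound the number of these flows carried by one cover $\mathcal C$ as in [HS2]. The labelling must give different labels to adjacent faces. Order the vertices of $G$ so that each one after the first has an earlier neighbour.

The faces at the first vertex can be labelled in $8\cdot7\cdot6$ ways. Each later vertex introduces at most one new face, which must avoid two distinct labels. Adding a constant to all labels does not change the flow. So $\mathcal C$ carries at most
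$$7\cdot6^{|\mathcal C|-2}\le6^{3n/g}=216^{n/g}$$
nowhere-zero flows.

By Lemma 5 and (7),
$$\nu(G)\ge18^{n/4}\left(\frac{4\kappa}{216}\right)^{n/g}\ge18^{n/4}\,307^{-n/g},$$
because $216/(4\kappa)=1944/4^{4/3}<307$. Finally, $18^4/307>256$, so $\nu(G)>2^{n/2}$ whenever $g\ge16$. ∎
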